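# The Price of Dependence in Bracketing Inequalities: Exact under β-Mixing, Removed by ρ-Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deb and Mukherjee bounded the expected supremum of the empirical process of a mixing sequence by a weighted bracketing integral, and found a trade-off between dependence and complexity. We improve their bound in two ways. Under β-mixing, we give an entropy integral that is valid for every mixing rate, every entropy profile and every Orlicz norm. For norms of order greater than one it is attained up to a constant at every sample size. This determines the phase diagram, including its logarithmic factors. We then show that the trade-off disappears when the sequence is also ρ-mixing. If $\beta_q\to0$ at any speed and $\sum_j\rho_{2^j}<\infty$, the bracketing rates of independent data hold at every level of complexity, and so does Ossiander's central limit theorem under its original $L_2$ condition. The main new tool is a Hölder inequality with random exponents.

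*Keywords:* β- and ρ-mixing, bracketing entropy, empirical process, long-range dependence, lower bounds.

## 1. Introduction

Rates of convergence in nonparametric learning are usually read off from bounds on
$$\mathbb E\sup_{f\in\mathcal F}|\mathbb G_n(f)|,\qquad \mathbb G_n(f):=\frac1{\sqrt n}\sum_{i=1}^n\big(f(X_i)-Pf\big),\tag{1}$$
where $P$ is the common law of the $X_i$. For independent data, (1) is controlled by the bracketing entropy of $\mathcal F$ [15, 19].

Deb and Mukherjee [7] extended this control to stationary sequences that mix at any rate. Their main theorem assumes β-mixing and measures brackets in a norm stronger than $L_2$. A companion result reaches $L_2$ by also assuming ρ-mixing. In both, slow mixing worsens the rate unless $\mathcal F$ is very large. They leave optimality open, which prompts the question:

> *How much of the trade-off between dependence and complexity is real?*

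We answer it in both settings.

### 1.1 Main contributions

*An illustrative example.* Let $\mathcal F$ be uniformly bounded, with $L_r$ bracketing entropy $O(\delta^{-\alpha})$. Away from boundary cases, the bounds on (1) have the form $n^{1/2-1/\kappa}$, with $\kappa$ as follows.

| Assumption | $\kappa$ in [7] | $\kappa$ here (optimal) |
|---|---|---|
| $\beta_q\lesssim q^{-\beta}$, $r>2$ | $\max\{2,\alpha,\frac r{r-1}(1+\frac1\beta)\}$ | $\max\{2,\alpha,1+\frac1\beta+\frac\alpha r\}$ |
| $\beta_q\vee\rho_q\lesssim q^{-\gamma}$, $r=2$ | $\max\{\alpha,2+\frac2\gamma\}$ | $\max\{2,\alpha\}$ |

The general results are these.

1. *The optimal inequality under β-mixing.* Theorem 2.1 bounds (1) by an explicit integral, and shows that the integral is attained. Corollary 2.1 evaluates it for all $\alpha,\beta>0$ and $1\le r\le\infty$.
2. *No trade-off under joint β- and ρ-mixing.* Theorem 3.1 needs the two coefficients to be small at a single lag. Its entropy integral is that of independent data, multiplied by a factor that does not depend on $\mathcal F$.
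3. *Ossiander's theorem with no rate of β-mixing.* Corollary 3.1 gives independent-data rates, localized bounds and the Donsker property under $\beta_q\to0$ and $\sum_j\rho_{2^j}<\infty$. Proposition 3.1 shows that ρ-mixing alone does not give the maximal inequality.

### 1.2 Literature review

Doukhan, Massart and Rio [10] extended Ossiander's theorem to summable β-mixing coefficients, using a norm that depends on the mixing rate. Related results, some under the stronger φ-mixing condition, are surveyed in [9]. Non-summable coefficients were treated by Yu [20] for VC classes and in [7] for general bracketing entropy. Pouzo [17] treats them by generic chaining, with a functional that involves the uniform norm.

Conditions stated in $L_2$ are more delicate. Even for geometric β-mixing, the $L_2$ condition derived from [10] carries a logarithmic weight. For geometric strong mixing, Dedecker, Kroll, Merlevède and Wendler [8] recently obtained a squared logarithmic weight. Ben Hariz [1] allows slow ρ-mixing, but restricts the bracketing numbers rather than their logarithms. Bounds of independent type are known under additional structure, such as a Markov chain with a spectral gap [16], or comparable norms on the class [21]. Lower bounds for independent data appear in [3, 11].

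The proofs borrow several ideas:

- Coupling with a block length that varies along the chain comes from [10] and [7].
- Sub-Gaussian lower tails for sums of independent nonnegative variables are classical [14]. They motivate our monotone chaining.
- Examples built on long repetitions go back to Davydov [6].
- Proposition A.1 combines Janson's use of Hölder's inequality on independent subfamilies [13] with the dyadic induction of ρ-mixing theory [12]. Here the subfamilies and exponents are selected by the sample.

### 1.3 Notation

The norm $\|\cdot\|$ is either the $L_\infty(P)$ norm or an Orlicz norm
$$\|h\|=\inf\{c>0:P\psi(|h|/c)\le1\},$$
with $\psi$ convex and strictly increasing, $\psi(0)=0$ and $\psi(1)=1$. It has *order $s$* if $\psi(x)/x^s$ is nondecreasing. The $L_\infty$ norm has every order. After rescaling, all Orlicz norms in [7] have order 2.

Let $\varphi(u)\le1$ be the norm of the indicator of an event of probability $u$. Thus $\varphi(u)=1/\psi^{-1}(1/u)$ in the Orlicz case. Convexity gives
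$$P|h|\le\|h\|,\qquad P(|h|-a)_+\le ua\quad\text{if }a\ge\|h\|/\varphi(u).\tag{2}$$
For the second bound, use $\psi(x/(a\varphi(u)))\ge x/(au)$ for $x\ge a$. A norm of order $s$ satisfies $\varphi(u)\le2^{1/s}\varphi(u/2)$.

We write $Q_h(u)=\inf\{x\ge0:P(|h|>x)\le u\}$, and $\operatorname{sd}$ for standard deviation. Constants hidden in $\lesssim$ and $\asymp$ are absolute unless stated otherwise. Function classes are countable.

## 2. Maximal inequalities under β-mixing

Let $X=(X_i)_{i\in\mathbb Z}$ be strictly stationary with values in a Polish space.

**Definition 2.1 (β-mixing).** For $q\ge1$, $\beta_q(X)$ is the largest difference, over measurable sets, between the joint law of $(X_i)_{i\le0}$ and $(X_i)_{i\ge q}$ and the product of their laws.

**Assumption 2.1.** $\beta_q(X)\le\beta_q$ for all $q\ge1$, where $1=\beta_0\ge\beta_1\ge\dots\ge0$ is a given sequence.

A *bracket* $[l,u]$ is the set of functions lying between $l$ and $u$ pointwise. Its *size* is $\|u-l\|$.

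**Assumption 2.2.** We are given $b,\sigma>0$, $t_0\ge1$, and a nonincreasing function $\varepsilon:(0,\infty)\to[0,\sigma]$ equal to $\sigma$ on $(0,t_0]$. Every $f\in\mathcal F$ satisfies $|f|\le b$ and $\|f\|\le\sigma$. For each $t\ge t_0$, at most $e^t$ brackets of size at most $\varepsilon(t)$ cover $\mathcal F$.

An entropy bound $\mathbb H(\delta)$ as in [7] corresponds to $t_0=1+\mathbb H(\sigma)$, with $\varepsilon$ the inverse of $1+\mathbb H$.

For $j\ge1$, define
$$q_j:=n\wedge\inf\{q\ge1:\beta_q\le2^{-j}\},\qquad N_j:=\frac{n2^{-j}}{q_j},\qquad \tau_n:=\max\{2^{-j}:j\ge1,\ N_j<t_0\}.$$
Informally, Assumption 2.1 allows a fraction $2^{-j}$ of the sample to come in runs of length $q_j$, and $N_j$ counts those runs. Note that $N_{j+1}\le N_j/2$.

For a nonnegative sequence $a=(a_j)_{j\ge1}$, put $|a|^2:=\sum_j2^{-j}q_ja_j^2$. Let $\|a\|$ be the norm of a variable that equals $a_j$ with probability $2^{-j}$. Set
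$$\Lambda(t,\delta):=\max\big\{|a|:\ 0\le a_j\le b,\ \ \|a\|\le\delta,\ \ a_j=0\text{ whenever }N_j<t\big\},$$
$$\mathbb J_n:=\int_0^\infty\Lambda\big(t,\varepsilon(t)\big)\,\frac{dt}{\sqrt t}.$$

**Theorem 2.1 (Main theorem).** *Let $n\ge1$.*

*(a) Under Assumptions 2.1 and 2.2, with an absolute constant $C$,*
$$\mathbb E\sup_{f\in\mathcal F}|\mathbb G_n(f)|\le C\big(\mathbb J_n+b\sqrt n\,\tau_n\big).$$

*(b) Suppose the norm has order $s>1$. For every $(\beta_q)$, $b$, $\sigma$, $t_0$ and $\varepsilon$, there are $X$ and $\mathcal F$, depending on $n$, that satisfy both assumptions and*
$$\mathbb E\sup_{f\in\mathcal F}|\mathbb G_n(f)|\ge c_s\,\mathbb J_n.$$
*Here $c_s>0$ depends only on $s$.*

*(c) If $\sigma\ge b\varphi(\tau_n)$, and in particular if $\sigma=b$, then $b\sqrt n\,\tau_n\le\mathbb J_n$. In that case (a) and (b) match.*

**Remark 2.1 (Comparison with [7]).** Part (a) drops the integrability condition on the Orlicz function and the monotone majorants required in [7, Theorem 2.1]. For every $q\ge1$,
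$$\tau_n\le\beta_q\vee(qt_0/n),\tag{3}$$
since $N_j\ge t_0$ as soon as both numbers on the right are at most $2^{-j}$. So our second term is no larger than theirs. By (b), no valid bound in terms of the same quantities is of smaller order than our first term.

**Remark 2.2 (The i.i.d. case).** Write $\mathbb J_n^0$ for $\mathbb J_n$ computed with $q_j\equiv1$. For the $L_2$ norm,
$$\mathbb J_n^0\le\int_0^n\varepsilon(t)\frac{dt}{\sqrt t}=2\int_0^\sigma\sqrt{H(\delta)\wedge n}\,d\delta,\qquad H(\delta):=\sup\{t:\varepsilon(t)>\delta\}.\tag{4}$$
This is the classical bracketing integral.

**Corollary 2.1.** *Use the $L_r$ norm, $1\le r\le\infty$. Let $b=\sigma=1$ and fix $t_0$. Suppose $\varepsilon(t)\asymp t^{-1/\alpha}$ for $t\ge1$ and $\beta_q\asymp(1+q)^{-\beta}$, with $\alpha,\beta>0$. Independence is included as $1/\beta=0$. Put*
$$\kappa:=\max\Big\{2,\ \alpha,\ 1+\frac1\beta+\frac\alpha r\Big\}.$$
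*For $n\ge2$, the supremum of (1) under Assumptions 2.1 and 2.2 is of order*
$$n^{1/2-1/\kappa}(\log n)^\nu,$$
*with constants free of $n$. The exponent $\nu$ is:*

- *$0$ if exactly one of the three numbers equals $\kappa$;*
- *$1$ if exactly two do, except that $\nu=\frac12$ when $r=\infty$, $\beta=1$ and $\alpha<2$;*
- *$\frac32-\frac1r$ if all three do.*

For $2<r<\infty$, this gains a power of $n$ over [7, Corollary 2.2] wherever that result exceeds the i.i.d. rate. For $r=\infty$, it shows that the exponents of [7] are optimal. In part of the range, the upper exponent alone can also be reached by interpolating to a larger $r$ before applying [7] or [10].

## 3. Maximal inequalities under γ-mixing

**Definition 3.1 (ρ- and γ-mixing).** Let $\rho_q(X)$ be the supremum of the correlations between square integrable functions of $(X_i)_{i\le0}$ and of $(X_i)_{i\ge q}$. Following [7], put $\gamma_q(X):=\beta_q(X)\vee\rho_q(X)$.

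The variance inflation for a single function is
$$v_n:=\max_{m\le n}\ \sup_{\|h\|_2\le1}\operatorname{Var}\mathbb G_m(h).$$

**Theorem 3.1.** *For every $d\ge2$ there are $\bar\gamma_d>0$ and $C_d<\infty$, depending only on $d$, with the following property. Suppose $\gamma_\ell(X)\le\bar\gamma_d$ for one lag $\ell\ge1$. Then, under Assumption 2.2,*
$$\mathbb E\sup_{f\in\mathcal F}|\mathbb G_n(f)|\le C_d\left[\sqrt{\ell+v_n}\,\Big(\mathbb J_n^0+\frac{bt_0}{\sqrt n}\Big)+b\sqrt n\Big(\frac{\ell t_0}n\Big)^{1-1/d}\right].$$

The expression $\mathbb J_n^0+bt_0/\sqrt n$ is the bound for independent data. For $d=2$ the last term is $b\sqrt{\ell t_0}$, which is free of $n$. Larger $d$ is useful for localization.

**Corollary 3.1.** *Suppose $\beta_q(X)\to0$ and $\sum_j\rho_{2^j}(X)<\infty$. Then the following hold, with constants that may depend on the law of $X$.*

*(a) For the classes of Corollary 2.1, (1) is at most of the order given there for independent data. In particular, $\kappa=\max\{2,\alpha,1+\alpha/r\}$.*

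*(b) Let $|f|\le b$ and $\|f\|_2\le\sigma\le B/e$ on $\mathcal F$. Suppose the $L_2$ bracketing entropy is at most $D\log(B/\delta)$ for $\delta\le\sigma$, where $D\ge1$. With $t_0=D\log(B/\sigma)$, for every $d\ge2$,*
$$\mathbb E\sup_{f\in\mathcal F}|\mathbb G_n(f)|\lesssim_d\ \sigma\sqrt{t_0}+b\sqrt n\,(t_0/n)^{1-1/d}.$$

*(c) Let $\mathcal F\subset L_2(P)$, possibly unbounded, have $L_2$ bracketing entropy $H$ with $\int_0^1\sqrt{H(\delta)}\,d\delta<\infty$. Then $\mathbb G_n$ converges weakly in $\ell^\infty(\mathcal F)$ to a tight Gaussian process.*

**Remark 3.1 (Localization).** Rates for empirical risk minimizers come from equating a local bound with $\sqrt n\sigma^2$. If $\gamma_q\lesssim q^{-\gamma}$, then [7, Corollary 4.2] gives $\sigma^2\approx(D/n)^{\gamma/(1+\gamma)}$ up to logarithms. Part (b) gives every exponent below 1, however small $\gamma$ is.

Theorem 2.1(b) shows that β-mixing alone does not yield the independent rates. The next result shows two further limits on Theorem 3.1.

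**Proposition 3.1.** *There are absolute constants $c,C>0$ such that, for all large $n$, there exist stationary sequences and classes as follows.*

*(a) $\rho_q(X)\le Ce^{-\sqrt q/4}$, the class consists of $\lceil e^{\sqrt n}\rceil$ indicators, and (1) is at least $c\sqrt n$.*

*(b) $\gamma_q(X)\le Ce^{-\sqrt q/4}$, the class consists of $n$ indicators with $Pf\le C/n$, and (1) is at least $c(\log n)^2/\sqrt n$.*

In both examples $v_n\le1+2\sum_q\rho_q(X)$ is bounded. The bounds for independent data are of order $n^{1/4}$ in (a) and $(\log n)/\sqrt n$ in (b). Hence β-mixing cannot be dropped from Theorem 3.1, and $1-1/d$ cannot be replaced by 1.

## 4. Conclusion and future research

Under β-mixing alone the trade-off is real, and $\mathbb J_n$ measures it. Under the additional ρ-mixing condition of Corollary 3.1 it vanishes. Three finer questions are not settled here.

- **Very small radii.** The term $b\sqrt n\tau_n$ is shown to be sharp only when $\sigma\ge b\varphi(\tau_n)$.
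- **The $L_1$ norm.** For this norm the lower bound is proved only for polynomial entropy.
- **The last term of Theorem 3.1.** It cannot be removed, but its best form for a given rate of γ-mixing is not determined.

## Appendix A. Proof of main results

### A.1 Auxiliary lemmas

Put $A_j(\delta):=b\wedge(\delta/\varphi(2^{-j}))$. This is the largest value of $a_j$ allowed by the constraints $a_j\le b$ and $\|a\|\le\delta$. The definitions give
$$\sqrt{N_j\,2^{-j}q_j}=\sqrt n\,2^{-j},\qquad \Lambda(t,\delta)\ge\sqrt{2^{-j}q_j}\,A_j(\delta)\quad\text{for }t\le N_j.\tag{5}$$
Also $\Lambda(t,2\delta)\le2\Lambda(t,\delta)$. Since $\Lambda(t,\varepsilon(t))$ is nonincreasing in $t$, for every $c>0$,
$$\mathbb J_n\asymp\sum_{k\in\mathbb Z}\sqrt{c2^k}\,\Lambda\big(c2^k,\varepsilon(c2^k)\big).\tag{6}$$

Let $w_j(u):=q_{i\wedge j}$ for $u\in(2^{-i},2^{1-i}]$, and $|h|_j^2:=\int_0^1w_jQ_h^2$. Write $t_k:=2^kt_0$ and $\mathbb B:=\mathbb J_n+b\sqrt n\tau_n$.

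The following three results are proved in Appendix C. The first concerns only $\mathcal F$, $P$ and the numbers $q_j$.

**Lemma A.1 (Monotone chaining).** *Let Assumption 2.2 hold and $N_1\ge t_0$. Put $K:=\max\{k:t_k\le N_1\}$, and $j(k):=\max\{j:N_j\ge t_k\}$ for $0\le k\le K$. There are numbers $B_j\in[0,b]$, $1\le j\le j(0)$, with $\sqrt n\sum_j2^{-j}B_j\lesssim\mathbb B$, such that every $f\in\mathcal F$ decomposes as $f=h_0+\dots+h_K+h_*$ with:*

1. *$h_k$ ranges over at most $e^{2t_k}$ functions as $f$ varies, and $h_k\ge0$ for $k\ge1$;*
2. *$\sum_{k:j(k)=j}|h_k|\le3B_j$ pointwise;*
3. *$h_*\ge0$ and $\sqrt n\,Ph_*\lesssim\mathbb B$;*
4. *$\sum_{k}\sqrt{t_k}\,\sup_f|h_k|_{j(k)}\lesssim\mathbb B$.*

**Proposition A.1 (Hölder's inequality with random exponents).** *Given $d\ge1$ and $\eta>0$, there are $\bar\gamma>0$ and a power of two $N_*\ge2$ with the following property. Let $(\xi_t)$ be stationary and Polish-valued, with $\gamma_1(\xi)\le\bar\gamma$. Let $V_t=V(\xi_t)\ge0$ be square integrable, and let $N\ge N_*$ be a power of two. Then there are functions $p_1,\dots,p_N\ge1$ of $(\xi_1,\dots,\xi_N)$ such that*
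$$\Big\|\sum_{t\le N}p_t^dV_t\Big\|_2\le N\big(2\,\mathbb EV_1+\eta\|V_1\|_2\big),\tag{7}$$
*and, for all functions $h_t\ge0$ with $\mathbb Eh_t(\xi_t)\le1$,*
$$\mathbb E\prod_{t\le N}h_t(\xi_t)^{1/p_t}\le e^{12N}.\tag{8}$$

**Proposition A.2 (Finite classes).** *For $d\ge2$ there are $\bar\gamma_d>0$ and $C_d$ with the following property. Suppose $\gamma_\ell(X)\le\bar\gamma_d$ and $t\ge1$. Let $\mathcal G$ consist of at most $e^t$ functions satisfying*
$$Pg=0,\qquad g\le B,\qquad \operatorname{Var}\mathbb G_m(g)\le\varsigma^2\quad\text{for all }m\le n.$$
*Then*
$$\mathbb E\max_{g\in\mathcal G}\mathbb G_n(g)_+\le C_d\Big(\varsigma\sqrt t+B\sqrt n\,(\ell t/n)^{1-1/d}\Big).$$

The functions in Proposition A.2 need only be bounded *above*. This is why nonnegative links in the chain are useful.

### A.2 Proof of Theorem 2.1

**Part (a).** If $N_1<t_0$, then $\tau_n=1/2$ and the bound is trivial. Otherwise apply Lemma A.1. Since $h_*\ge0$,
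$$-\mathbb G_n(f)\le-\sum_{k=0}^K\mathbb G_n(h_k)+C\,\mathbb B.\tag{9}$$

Fix $j\le j(0)$. As $N_j\ge1$, we have $q_i<n$ and $\beta_{q_i}\le2^{-i}$ for all $i\le j$. Cut time into blocks of length $q_j$. Berbee's lemma [2, 10] gives a sequence $X^*$ with three properties:

- its blocks have the original laws;
- the odd blocks are independent, and so are the even blocks;
- each block differs from the original with probability at most $2^{-j}$.

Let $\mathbb G_n^*$ be its empirical process. By property 2, replacing $\mathbb G_n$ by $\mathbb G_n^*$ on $\sum_{k:j(k)=j}h_k$ changes the expected supremum by at most $6B_j\sqrt n2^{-j}$.

Rio's inequality [18] gives $|\operatorname{Cov}(h(X_0),h(X_i))|\le2\int_0^{\beta_i}Q_h^2$. Also $\#\{0\le i<q_j:\beta_i>u\}\le w_j(u)$. So the sum of $h$ over a block of length $m\le q_j$ has variance at most $4m|h|_j^2$. Bernstein's inequality and a union bound give, when $j(k)=j$,
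$$\mathbb E\sup_f|\mathbb G_n^*(h_k)|\lesssim\sqrt{t_k}\,\sup_f|h_k|_j+\frac{B_jq_jt_k}{\sqrt n}.$$
The last terms, summed over $t_k\le N_j$, total at most $2B_j\sqrt n2^{-j}$.

Summing over $j$ and using Lemma A.1 gives $\mathbb E\sup_f(-\mathbb G_n(f))_+\lesssim\mathbb B$. The same argument applies to $-\mathcal F$.

**Part (c).** Write $\tau_n=2^{-j}$. Then $A_j(\sigma)=b$, and $\varepsilon=\sigma$ on $(0,N_j]$. Integrating (5) over this interval gives $\mathbb J_n\ge2b\sqrt n\tau_n$.

**Part (b).** Constants may now depend on $s$.

*Step 1: selecting levels.* Put $x_k:=2^{k/2}\Lambda(2^k,\varepsilon(2^k))$ for $k\in\mathbb Z$. For $i\ge0$, let
$$\mathcal K_i:=\{k:\ 2^k\le N_1,\ \ 2^{-i-1}\sigma<\varepsilon(2^k)\le2^{-i}\sigma\}.$$
These are intervals of integers, and finitely many are nonempty. Outside them $x_k=0$. We claim that each nonempty $\mathcal K_i$ contains an index $k'$ with
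$$\sum_{k\in\mathcal K_i}x_k\lesssim x_{k'}.\tag{10}$$

Let $k^*=\max\mathcal K_i$ and $\delta=2^{-i}\sigma$. For $k\in\mathcal K_i$, the triangle inequality gives
$$\Lambda(2^k,\delta)\le\Lambda(2^{k^*},\delta)+\sum_{j:\,2^k\le N_j<2^{k^*}}\sqrt{2^{-j}q_j}\,A_j(\delta).$$
Multiply by $2^{k/2}$, sum over $k$, and use (5):
$$\sum_{k\in\mathcal K_i}x_k\lesssim x_{k^*}+\sqrt n\sum_{j:\,\lfloor\log_2N_j\rfloor\in\mathcal K_i}2^{-j}A_j(\delta).$$
Since $A_{j+1}(\delta)\le2^{1/s}A_j(\delta)$ and $s>1$, the last sum is of the order of its first term. By (5), that term, with its factor $\sqrt n$, is $\lesssim x_{\lfloor\log_2N_j\rfloor}$. This proves (10). It is the only use of $s>1$.

Let $\mathcal K$ be the set of selected indices. It contains at most one $k\le0$. By (6) and (10),
$$\mathbb J_n\lesssim\sum_{k\in\mathcal K}x_k,\qquad \sum_{k'\in\mathcal K,\ k'\ge k}\varepsilon(2^{k'})\le4\varepsilon(2^k)\quad(k\in\mathcal K).\tag{11}$$

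From now on, level indices run over $\mathcal K$. Let $a^{(k)}$ attain $\Lambda(2^k,\varepsilon(2^k))$. Define, coordinatewise and with $\max\emptyset=0$,
$$c^{(k)}:=\max_{k'\ge k}a^{(k')}-\max_{k'>k}a^{(k')}.$$
Then $0\le c^{(k)}\le a^{(k)}\le\sum_{k'\ge k}c^{(k')}$ and $\sum_kc^{(k)}\le b$. Exchanging the order of summation gives
$$\mathbb J_n\lesssim\sum_k2^{k/2}|c^{(k)}|.\tag{12}$$

*Step 2: the sequence.* A *run of type $j$* is an interval of $q_j$ consecutive integers, labelled by $j$. Activate each such run independently with probability $2^{-j-2}/q_j$. Give each run $I$ an independent uniform mark $U_I\in(0,1]$ and an independent symmetric sign $\zeta_I$.

If exactly one active run $I$ covers $i$, let $X_i=(j(I),U_I,\zeta_I)$, where $j(I)$ is its type. Otherwise let $X_i$ be an extra point $\dagger$. This sequence is stationary, and $X_i$ has type $j$ with probability at most $2^{-j}$.

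A run containing both $0$ and $q$ has $q_j>q$, and hence $2^{-j}<\beta_q$. So some such run is active with probability at most $\beta_q/2$. Resample all these runs and recompute $(X_i)_{i\ge q}$. The result is a copy of the future that is independent of the past. It differs from the true future with probability at most $\beta_q$. Thus Assumption 2.1 holds.

*Step 3: the class.* Let $m_k:=1\vee2^{k-1}$. For signs $\omega=(\omega_{k,l})_{k\in\mathcal K,\,l\le m_k}$, set $f_\omega(\dagger)=0$ and
$$f_\omega(j,u,\zeta):=\frac\zeta8\sum_kc^{(k)}_j\,\omega_{k,\lceil m_ku\rceil}.$$
Then $Pf_\omega=0$, $|f_\omega|\le b$, and $\|f_\omega\|\le\sigma$ by (11).

Given $t\ge1$, fix the signs at all levels with $2^k\le t$. There are at most $t$ such signs. Each choice determines a bracket of width $\frac14\sum_{2^k>t}c^{(k)}_j$ on type $j$. By (11), its size is at most $\varepsilon(t)$. Thus Assumption 2.2 holds.

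*Step 4: the supremum.* Let $T_I$ count the points of $I\cap[1,n]$ covered by no other active run. Let $\eta_I^{kl}$ indicate that $I$ is active and $\lceil m_kU_I\rceil=l$. Maximizing over $\omega$ and applying Khintchine's inequality to the $\zeta_I$,
$$\sqrt n\,\mathbb E\sup_\omega\mathbb G_n(f_\omega)\gtrsim\sum_k\sum_{l\le m_k}\mathbb E\sqrt{Z_{kl}},\qquad Z_{kl}:=\sum_I\big(c^{(k)}_{j(I)}T_I\big)^2\eta_I^{kl}.$$

Fix $k,l$ and write $Z=Z_{kl}$. Put $y_j:=(c_j^{(k)}q_j)^2N_j/m_k$ and $y:=\sum_jy_j=n|c^{(k)}|^2/m_k$. We may assume $y>0$.

The variable $T_I$ is independent of $\eta_I^{kl}$, and $\mathbb ET_I\ge\frac34|I\cap[1,n]|$. At most $2n$ runs of type $j$ meet $[1,n]$, and their intersections with it have total length $nq_j$. By Cauchy–Schwarz, $\mathbb EZ\gtrsim y$.

Next use $T_I\le q_{j(I)}$, and the fact that $N_j\ge2^k$ on the support of $c^{(k)}$:
$$\mathbb EZ^2\le y^2+\sum_jy_j^2\,\frac{m_k}{N_j}\lesssim y^2m_k2^{-k}.$$
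By Hölder's inequality,
$$\mathbb E\sqrt Z\ge(\mathbb EZ)^{3/2}(\mathbb EZ^2)^{-1/2}\gtrsim\sqrt{n2^k}\,|c^{(k)}|/m_k.$$
Sum over $l$ and $k$, and use (12). ∎

### A.3 Proof of Theorem 3.1

We may assume $\bar\gamma_d\le\bar\gamma_2$. The bound is trivial if $t_0>n/2$. Otherwise apply Lemma A.1 with $q_j\equiv1$. Then $|h|_j=\|h\|_2$. Also $\mathbb B\le\mathbb J_n^0+bt_0/\sqrt n$, by (3) for independent data.

For $k\ge1$ we have $h_k\ge0$, so $g=Ph_k-h_k\le\|h_k\|_2$. Proposition A.2 with $d=2$ gives
$$\mathbb E\sup_f\big(-\mathbb G_n(h_k)\big)_+\lesssim\sqrt{(\ell+v_n)\,t_k}\ \sup_f\|h_k\|_2.\tag{13}$$
For $k=0$, use Proposition A.2 with the given $d$ and $B=6b$. The bound is
$$C_d\Big(\sqrt{v_nt_0}\,\sup_f\|h_0\|_2+b\sqrt n(\ell t_0/n)^{1-1/d}\Big).$$
Insert these bounds in (9) and use property 4. Then repeat for $-\mathcal F$. ∎

## Appendix B. Proofs of the corollaries and of Proposition 3.1

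### B.1 Proof of Corollary 2.1

Constants here are free of $n$. By Theorem 2.1, the worst case has order $\mathbb J_n$. This includes $r=1$, because (10) still holds: the sets $\mathcal K_i$, $i\ge1$, have bounded size, and $A_j(\sigma)\equiv1$ for $i=0$.

Take $c=1$ in (6), and let $x_k$ be its terms. Put $\vartheta=1/(1+1/\beta)$. By (5), the terms with $k<0$ total
$$\lesssim x_0+\sqrt n\sum_{j:N_j<1}2^{-j}\lesssim x_0+n^{1/2-\vartheta}.$$
Since $\vartheta\ge1/\kappa$, it suffices to treat $k\ge0$.

Call $(k,j)$ admissible if $k\ge0$, $j\ge1$ and $2^k\le N_j$. For such pairs $q_j\asymp2^{j/\beta}$, and
$$x_{kj}:=2^{k/2}\sqrt{2^{-j}q_j}\,A_j(\varepsilon(2^k))\asymp2^{F(k,j)},\qquad F(k,j):=\frac k2-\frac j2\Big(1-\frac1\beta\Big)+\min\Big\{0,\frac jr-\frac k\alpha\Big\}.$$
Moreover $\max_jx_{kj}\le x_k\le\sum_jx_{kj}$.

Up to a bounded displacement of the boundary, the admissible pairs are the lattice points of the triangle $k,j\ge0$, $k+j/\vartheta\le\log_2n$. The function $F$ is concave, piecewise linear and positively homogeneous. Let $\kappa'=1+1/\beta+\alpha/r$. In units of $\log_2n$, the vertices of its linear pieces and its values there are:

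| vertex | $(0,0)$ | $(1,0)$ | $(\frac{\alpha}{r\kappa'},\frac1{\kappa'})$ | $(0,\vartheta)$ |
|---|---|---|---|---|
| value | $0$ | $\frac12-\frac1\alpha$ | $\frac12-\frac1{\kappa'}$ | $\frac12-\vartheta$ |

For $r=\infty$ the last two vertices coincide. Otherwise the fourth value is below the third. So $\max2^F=n^{1/2-1/\kappa}$, attained on the convex hull of the maximizing vertices. Away from this hull, $2^F$ decays geometrically with the distance, at a rate free of $n$. There are four cases.

- *The hull is a point.* Both bounds on $\sum_kx_k$ have order $n^{1/2-1/\kappa}$.
- *It is a segment on which $k$ is not constant.* Both bounds have order $n^{1/2-1/\kappa}\log n$.
- *It is a segment on which $k$ is constant.* This forces $r=\infty$, $\beta=1$ and $\alpha<2$. Then $x_k^2=\sum_jx_{kj}^2$ and $x_{kj}\asymp2^{k(1/2-1/\alpha)}$, so $\sum_kx_k\asymp\sqrt{\log n}$.
- *It is a triangle.* Then $\alpha=2$ and $1/\beta+2/r=1$, so $r\ge2$. The quantities $|a|$ and $\|a\|$ are comparable to the $\ell_2$ and $\ell_r$ norms of $(2^{-j/r}a_j)_j$. Hölder's inequality gives $x_k\lesssim(\log n)^{1/2-1/r}$. For $\asymp\log n$ values of $k$, the hull contains $\asymp\log n$ admissible pairs $(k,j)$. Taking $a_j$ a small multiple of $2^{j/r-k/2}(\log n)^{-1/r}$ on these pairs attains the bound. Hence $\nu=3/2-1/r$. ∎

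### B.2 Proof of Corollary 3.1

We use Ibragimov's theorem [12]. If $\sum_j\rho_{2^j}(X)<\infty$ and $h\in L_2(P)$, then $\operatorname{Var}\mathbb G_n(h)$ has a finite limit, and $\mathbb G_n(h)$ converges in law to the centered normal law with that variance.

By the uniform boundedness principle, $\sup_nv_n<\infty$. Since $\gamma_q(X)\to0$, a suitable $\ell$ exists for every $d$.

Part (a) follows from Theorem 3.1 with $d=2$ and the evaluation of $\mathbb J_n^0$ in B.1.

For (b), take $\varepsilon(t)=Be^{-t/D}$ for $t\ge t_0$. Then (4) gives $\mathbb J_n^0\le3\sigma\sqrt{t_0}$. Theorem 3.1 gives the claim when $t_0\le n$, and otherwise it is trivial.

For (c), finite-dimensional convergence follows from Ibragimov's theorem and the Cramér–Wold device. For suitable $t_0$, the entropy condition provides covers by at most $e^{t_i}$ brackets of size $\varepsilon_i$ such that
$$r_k:=\sum_{i\ge k}\sqrt{t_i}\,\varepsilon_i\to0.$$
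Assign to each $f$ a bracket $[l_i,u_i]$ from each cover. Fix $k$, and put $L_i=\max_{k\le i'\le i}l_{i'}$.

The links $L_i-L_{i-1}$ are nonnegative, have $L_2$ norm at most $\varepsilon_{i-1}$, and range over at most $e^{2t_i}$ functions. The proof of (13) used no upper bound on the links, so (13) applies to them. Also $-\mathbb G_n(f-L_i)\le\sqrt n\,\varepsilon_i\to0$ as $i\to\infty$. Treating the upper ends symmetrically, we get
$$\mathbb G_n(l_k)-Z_n\le\mathbb G_n(f)\le\mathbb G_n(u_k)+Z_n\quad\text{for all }f,$$
where $Z_n\ge0$ and $\mathbb EZ_n\lesssim r_k$.

The finitely many variables $\mathbb G_n(u_k-l_k)$ converge jointly to a Gaussian vector. Its expected maximum modulus is $\lesssim\sqrt{t_k}\,\varepsilon_k\le r_k$. The finite-partition criterion for asymptotic tightness [19, Theorems 1.5.4 and 1.5.6] completes the proof. ∎

### B.3 Proof of Proposition 3.1

Let $0<\lambda\le1$, $\nu_m=e^{-\sqrt m}$ and $c_1=\sum_mm\nu_m$. Give each integer interval of length $m$ an independent Poisson count with mean $\lambda\nu_m$. Let $Y_i=1$ if some interval containing $i$ has a positive count, and $Y_i=0$ otherwise. Then $\mathbb EY_i=1-e^{-\lambda c_1}$.

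Fix $q\ge1$. For $i,j\ge1$, let $M_{ij}$ be the count of $[1-i,q-1+j]$. Split the count of $[1-i,0]$ into independent Poisson pieces $M'_{ij}$, $j\ge1$, with means $\lambda\nu_i/(j(j+1))$. Split the count of $[q,q-1+j]$ into pieces $M''_{ij}$, $i\ge1$, with means $\lambda\nu_j/(i(i+1))$.

The past of $Y$ is a function of the sums $M_{ij}+M'_{ij}$ and of other counts that do not affect the future. Symmetrically, the future uses the sums $M_{ij}+M''_{ij}$ and counts that do not affect the past.

For independent pairs, the overall maximal correlation is the supremum of the maximal correlations of the pairs (Csáki–Fischer; see [4]). For a bivariate Poisson pair, maximal correlation equals ordinary correlation, by the Charlier expansion [5]. With $m=i+j+q-1$, it follows that
$$\rho_q(Y)\le\sup_{i,j}\frac{m^2\nu_m}{\sqrt{\nu_i\nu_j}}\le\sup_{m\ge q}m^2e^{-(1-2^{-1/2})\sqrt m}\le Ce^{-\sqrt q/4}.$$
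The same bound holds for a vector $X$ of independent copies of $Y$. Let $\mathcal F$ be its coordinate maps.

For (a), take $\lambda=1$ and $\lceil e^{\sqrt n}\rceil$ copies. With probability at least $1-1/e$, the interval $[1,n]$ has a positive count in some copy. On that event $\max_f\mathbb G_n(f)\ge e^{-c_1}\sqrt n$.

For (b), take $\lambda=1/n$ and $n$ copies. Resampling as in Step 2 of A.2 gives $\beta_q(X)\le2\sum_{m>q}m\nu_m$. Now let $m=\lfloor(\log n)^2\rfloor$. Over all copies, the subintervals of $[1,n]$ of length $m$ have total mean count at least $1/2$. So $\sqrt n\max_f\mathbb G_n(f)\ge m-c_1$ with probability at least $1-e^{-1/2}$. ∎

## Appendix C. Proofs of supplementary results

### C.1 Proof of Lemma A.1

Write $\varepsilon_k=\varepsilon(t_k)$, so that $\varepsilon_{-1}=\varepsilon_0=\sigma$. For each $k\ge0$, fix a cover at level $t_k$ with ends in $[-b,b]$. Assign to $f$ a bracket from this cover, with lower end $l_k$, and put $L_k:=\max_{i\le k}l_i$. Then $L_0\le L_1\le\dots\le f$ and $\|f-L_k\|\le\varepsilon_k$. The tuple $(L_0,\dots,L_k)$ takes at most $e^{2t_k}$ values.

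Let $m=j(0)$, so $2^{-m}=2\tau_n$. Put $k_j:=\max\{k:t_k\le N_j\}$ for $j\le m$, and $k_{m+1}:=0$. Since $N_{j+1}\le N_j/2$, we have $K=k_1>\dots>k_m$. For $k\ge1$, $j(k)=j$ exactly when $k_{j+1}<k\le k_j$. By (5) and (6),
$$\sqrt n\sum_{j\le m}2^{-j}A_j(\varepsilon_{k_j})\le\sum_{j\le m}\sqrt{2t_{k_j}}\,\Lambda(t_{k_j},\varepsilon_{k_j})\lesssim\mathbb J_n.\tag{14}$$
Set $B_m:=b$, and $B_j:=A_{j+1}(\varepsilon_{k_{j+1}})$ for $j<m$. Then $\sqrt n\sum_j2^{-j}B_j\lesssim\mathbb B$.

Let $h_0:=L_0$. For $k_{j+1}<k\le k_j$, let
$$h_k:=\min\{L_k-L_{k_{j+1}},\,2B_j\}-\min\{L_{k-1}-L_{k_{j+1}},\,2B_j\}.$$
Property 1 is immediate, and property 2 follows by telescoping. The remainder is
$$h_*=f-L_K+\sum_{j\le m}\big(L_{k_j}-L_{k_{j+1}}-2B_j\big)_+.$$
Here $P(f-L_K)\le(2b)\wedge\varepsilon_K\le2A_1(\varepsilon_{k_1})$. The $j$th summand vanishes if $B_j=b$. Otherwise $B_j=\varepsilon_{k_{j+1}}/\varphi(2^{-j-1})$, and (2) bounds its mean by $2^{-j}B_j$. With (14), this gives property 3.

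Finally let $j=j(k)$. We have $|h_k|\le2B_j$ and $\|h_k\|\le2\varepsilon_{k-1}$. For any $h$, the sequence $(Q_h(2^{-i}))_{i\ge1}$ has norm at most $2\|h\|$. This is clear for $L_\infty$, and in the Orlicz case it follows from
$$\sum_i2^{-i}\psi\Big(\frac{Q_h(2^{-i})}{2c}\Big)\le\sum_i2^{-i-1}\psi\Big(\frac{Q_h(2^{-i})}{c}\Big)\le P\psi(|h|/c).$$
Hence $a_i=\frac14Q_{h_k}(2^{-i})\mathbf 1(i\le j)$ is allowed in $\Lambda(t_{k-1},\varepsilon_{k-1})$. Splitting the integral at $2^{-j}$,
$$|h_k|_j\le4\Lambda(t_{k-1},\varepsilon_{k-1})+2B_j\sqrt{2^{-j}q_j}.$$
Multiply by $\sqrt{t_k}$ and sum. The first terms total $\lesssim\mathbb J_n$ by (6). The second total $\lesssim\sqrt n\sum_j2^{-j}B_j$, by $t_k\le N_j$ and (5). This is property 4. ∎

### C.2 Proof of Proposition A.1

We split intervals of time recursively. Where two parts are nearly independent, the exponents stay unchanged. Elsewhere we pay for Hölder's inequality. The key point, Step 3, is that the probabilities of having to pay are summable over all scales.

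Write $N=2^J$ and $\theta=3/4$, and assume $\bar\gamma\le1/96$. All intervals are intervals of integers.

**Step 1: the exponents.** Consider a split $I=A\cup B$ into adjacent nonempty intervals. Let $P_{AB}$ be the law of $\xi_I$, and $Q_{AB}$ the product of the laws of $\xi_A$ and $\xi_B$. The Hahn decomposition gives a set $S_{AB}$, depending only on $|A|$ and $|B|$, such that
$$P_{AB}\le|I|^3Q_{AB}\ \text{ on }S_{AB},\qquad P_{AB}\ge|I|^3Q_{AB}\ \text{ on }S_{AB}^c.$$
Call the split *soft* if $\xi_I\in S_{AB}$, and *balanced* if $|A|,|B|\ge|I|/4$. Call $I$ *rigid* if $|I|\ge2$ and no balanced split of $I$ is soft. Rigidity is determined by $\xi_I$.

Define $\zeta>0$ by $(1+\zeta)^d=37/36$, and let $K_1=(1+1/\zeta)^d$. For $I\subset[1,N]$, define exponents $(p_t^I)_{t\in I}$ and $W_I:=\sum_{t\in I}(p_t^I)^dV_t$ recursively:

- A singleton has exponent 1.
- If $|I|\ge2$ and $I$ is not rigid, take its leftmost soft balanced split and keep the exponents of both parts.
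- If $I$ is rigid, split it between $c$ and $c+1$, choosing the unique such $c$ divisible by the largest power of 2. Multiply the exponents of the part with larger $W$ (the left one in a tie) by $1+\zeta$. Multiply those of the other part by $1+1/\zeta$.

These exponents are functions of $\xi_I$. In the second case $W_I=W_A+W_B$. In the third,
$$W_I\le W_A+W_B+\Phi(W_A,W_B),\qquad\Phi(x,y):=\frac{x+y}{36}+K_1(x\wedge y).\tag{15}$$
We take $p_t:=p_t^{[1,N]}$.

**Step 2: proof of (8).** Let $F_I=\prod_{t\in I}h_t(\xi_t)^{1/p_t^I}$. Let $A_0\cup B_0$ be the deterministic split used when $I$ is rigid. In that case $F_I$ is a weighted geometric mean of $F_{A_0}$ and $F_{B_0}$. So in all cases
$$F_I\le\sum_{\text{balanced }(A,B)}\mathbf 1(\xi_I\in S_{AB})\,F_AF_B+F_{A_0}+F_{B_0}.$$

We show by induction that $\mathbb EF_I\le M_m:=e^{12(m-\sqrt m)}$ when $|I|=m$. This holds for $m=1$. Each term of the sum has mean at most $m^3\,\mathbb EF_A\,\mathbb EF_B$. A balanced split satisfies $\sqrt{|A|}+\sqrt{|B|}\ge\frac43\sqrt m$. Also $M_{m-1}\le e^{-6}M_m$ for $m\ge2$. Hence
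$$\mathbb EF_I\le\big(m^4e^{-4\sqrt m}+2e^{-6}\big)M_m\le M_m.$$
This proves (8).

**Step 3: rigid intervals are rare at all scales together.** For $i\ge0$ and $c\in2^i\mathbb Z$, call $(c-2^i,c+2^i]$ a *window* of level $i$. Let $D_{i,c}$ be the event that it contains a rigid interval of length greater than $2^{i-1}$. Put $\pi_i:=\mathbb P(D_{i,c})$. We claim that
$$\Sigma:=\sum_{i\le J}\pi_i\le1248\,\bar\gamma.\tag{16}$$

We first record a variance bound. Suppose $Z,Z'$ depend on disjoint intervals. Since $\rho_1(\xi)\le1/8$,
$$\operatorname{sd}(Z+Z')\le\tfrac32\max(\operatorname{sd}Z,\operatorname{sd}Z').$$
Iterating gives the following statement.

> (V) Take at most $2^s$ variables, each with standard deviation at most $z$. If they depend on disjoint intervals, then $2^{-s}$ times their sum has standard deviation at most $\theta^sz$. If they depend on distinct windows of one level, the bound is $2\theta^sz$.

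The second assertion follows by separating alternate windows.

Now call a site $c$ *hard* if some interval, split between $c$ and $c+1$, gives a split that is not soft. For a split of an interval of length $m$,
$$(m^3-1)\,Q_{AB}(S_{AB}^c)\le P_{AB}(S_{AB}^c)-Q_{AB}(S_{AB}^c)\le\bar\gamma.$$
If $(\xi_t)_{t\le c}$ and $(\xi_t)_{t>c}$ were made independent, $c$ would therefore be hard with probability at most $\bar\gamma\sum_{m\ge2}(m-1)/(m^3-1)\le\bar\gamma$. Using $\beta_1(\xi)\le\bar\gamma$ once more gives $\mathbb P(c\text{ is hard})\le2\bar\gamma$.

A rigid interval $I$ has at least $|I|/3$ balanced splits, and each gives a hard site. So on $D_{i,c}$, at least a twelfth of the sites in the window are hard. The indicators of hard sites form a stationary sequence. Apply the maximal ergodic inequality forwards and backwards from a given site. It shows that the site lies in some interval of hard-site density at least $1/12$ with probability at most $2\cdot12\cdot2\bar\gamma=48\bar\gamma$.

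Let $x$ be uniform on $[1,N]$ and independent of $\xi$. Let $c_i$ be the least multiple of $2^i$ that is at least $x$, and put $T=\sum_{i\le J}\mathbf 1(D_{i,c_i})$. We have just shown that $\mathbb P(T>0)\le48\bar\gamma$. Clearly $\mathbb ET=\Sigma$.

For $i<i'$, given $c_{i'}$, the site $c_i$ is uniform on $2^{i'-i}$ multiples of $2^i$. So (V) and Cauchy–Schwarz give
$$\mathbb P(D_{i,c_i}\cap D_{i',c_{i'}})\le\pi_i\pi_{i'}+2\theta^{i'-i}\sqrt{\pi_i\pi_{i'}}.$$
Since $\sum_{s\ge1}\theta^s=3$, we get $\mathbb ET^2\le\Sigma^2+13\Sigma$. The second moment inequality gives $\Sigma/(\Sigma+13)\le48\bar\gamma\le1/2$. This proves (16).

**Step 4: a dyadic majorant.** For dyadic intervals $H=(a2^j,(a+1)2^j]$, define recursively
$$U_H:=\sum_{t\in H}V_t+\sum_{(i,c)}Z_{i,c},\qquad Z_{i,c}:=\mathbf 1(D_{i,c})\,\Phi\big(U_{(c-2^i,c]},U_{(c,c+2^i]}\big).\tag{17}$$
The second sum runs over all windows contained in $H$. Then $U_H$ is a square integrable function of $\xi_H$, and its law depends only on $j$.

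For $H\subset[1,N]$, let $\overline W_H$ be the maximum of $\sum W_I$ over partitions of $H$ into intervals. We show by induction that $\overline W_H\le U_H$. There is equality for singletons.

Let $H',H''$ be the halves of $H$, separated between $c$ and $c+1$. Take an optimal partition of $H$. If a part meets both halves and is not rigid, replace it by the two parts of its soft split. This does not change the sum. Repeat until no part meets both halves, or the part $I$ that does is rigid.

In the first case $\overline W_H\le\overline W_{H'}+\overline W_{H''}\le U_H$.

In the second case the rigid split of $I$ is at $c$. Take the least $i\ge0$ with $I\subset(c-2^i,c+2^i]$. This window lies in $H$, and $D_{i,c}$ holds. By (15), the monotonicity of $\Phi$ and the induction hypothesis,
$$\overline W_H\le U_{H'}+U_{H''}+Z_{i,c}\le U_H.$$
In particular, $\sum_tp_t^dV_t\le U_{[1,N]}$.

**Step 5: proof of (7).** For $|H|=2^j$, put
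$$\mu_j=2^{-j}\,\mathbb EU_H,\qquad s_j=2^{-j}\operatorname{sd}U_H,\qquad z_j=2^{-j}\|Z_{j,c}\|_2.$$
Let $\mu=\max_{j\le J}\mu_j$ and $v=\|V_1\|_2$. From (17), Cauchy–Schwarz and (V),
$$\mu_j\le\mathbb EV_1+\sum_{i<j}\sqrt{\pi_i}\,z_i,\qquad s_j\le\theta^jv+2\sum_{i<j}\theta^{j-i}z_i.\tag{18}$$

To bound $z_i$, let $L=2(36K_1)^2$ and require $\bar\gamma\le1/L$. Let $y',y''$ be the two arguments of $\Phi$ in $Z_{i,c}$, divided by $2^i$. Put $e'=(y'-L\mu_i)_+$ and $e''=(y''-L\mu_i)_+$.

Then $\|e'\|_2\le s_i$. By Markov's inequality $\mathbb P(e'>0)\le1/L$, so $\mathbb Ee'\le s_i/\sqrt L$. The same bounds hold for $e''$. By ρ-mixing,
$$\mathbb E(e'\wedge e'')^2\le\mathbb E\,e'e''\le(1/L+\bar\gamma)s_i^2\le\frac{s_i^2}{(36K_1)^2}.$$
Also $\Phi(y',y'')\le K_2\mu_i+\Phi(e',e'')$, where $K_2=(K_1+1)L$. Therefore, for $i\le J$,
$$z_i\le K_2\,\mu\sqrt{\pi_i}+s_i/12.\tag{19}$$

Take $\ell_2$ norms over indices up to $J$. By (18) and (19),
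$$\|s\|_{\ell_2}\le2v+6\|z\|_{\ell_2},\qquad \|z\|_{\ell_2}\le K_2\mu\sqrt\Sigma+\|s\|_{\ell_2}/12.$$
So $\|z\|_{\ell_2}\le2K_2\mu\sqrt\Sigma+v/3$. The first part of (18) now gives
$$\mu\le\mathbb EV_1+2K_2\Sigma\,\mu+\sqrt\Sigma\,v/3.$$
By (16), we may choose $\bar\gamma$ so that $4K_2\Sigma\le1$. Then $\mu\le2\,\mathbb EV_1+\sqrt\Sigma\,v\le3v$.

Inserting (19) in (18) also gives
$$s_j\le\theta^jv+6K_2\mu\sqrt\Sigma+\frac16\sum_{i<j}\theta^{j-i}s_i.$$
By induction, $s_j\le(7/8)^jv+12K_2\mu\sqrt\Sigma$. Hence
$$\frac{\|U_{[1,N]}\|_2}N\le\mu+s_J\le2\,\mathbb EV_1+\Big((1+36K_2)\sqrt\Sigma+(7/8)^J\Big)v.$$
By (16), taking $\bar\gamma$ small and $N_*$ large proves (7). ∎

### C.3 Proof of Proposition A.2

We may assume $B,\varsigma>0$. Write
$$S_k(g)=\sum_{i=1}^kg(X_i),\qquad\chi(\lambda)=\varsigma^2\lambda^2+(B\ell\lambda)^d/\ell.$$
Take $\bar\gamma_d$ and $N_*$ from Proposition A.1 with $\eta=2^{-4d-4}$. We prove the following claim by strong induction on $m\le n$. The constant $K_*$ depends only on $d$ and is chosen last.

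> **Claim.** For every $\lambda>0$ there is a function $R\ge0$ of $(X_1,\dots,X_m)$ with $\|R\|_2\le x:=K_*m\chi(\lambda)$, such that $\mathbb E\,e^{\lambda S_k(g)-R}\le2$ for all $g\in\mathcal G$ and $0\le k\le m$.

The claim implies the proposition. Indeed, with $m=n$,
$$\lambda\max_gS_n(g)_+\le R+\log\Big(1+\sum_ge^{\lambda S_n(g)-R}\Big).$$
By Jensen's inequality, the right side has mean at most $K_*n\chi(\lambda)+\log(1+2e^t)$. Take
$$\lambda=\min\Big\{\frac{\sqrt{t/n}}{\varsigma},\ \frac{(\ell t/n)^{1/d}}{B\ell}\Big\}.$$
Then $n\chi(\lambda)\le2t$, so $\mathbb E\max_gS_n(g)_+\le C_dt/\lambda$, as required.

We will use one elementary fact. If $R\ge0$ and $\mathbb Ee^{2Z-R}\le M$, then
$$\mathbb Ee^{Z-R}\le e^{1/2}+2\|Z\|_2\sqrt M.\tag{20}$$
To see this, apply Cauchy–Schwarz and Chebyshev's inequality on the event $\{Z>1/2\}$.

Fix $m$ and $\lambda$. Let $N$ be the least power of two with $N\ge N_*\vee(x/30)$. Thus $N=N_*$ if $x\le30N_*$, and $N\le x/15$ otherwise.

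**Step 1: trivial cases.** Put $y=B\ell\lambda$, so that $\lambda S_k(g)\le ym/\ell$.

If $y\ge1/(4N_*)$, this is at most $x$, provided $K_*\ge(4N_*)^{d-1}$. If $y<1/(4N_*)$ and $m\le2N\ell$, it is at most $N/(2N_*)\le\frac12+x$. In both cases $R=x$ works. These cases include $m=1$.

From now on assume $m>2N\ell$. Then $m':=\lceil m/(2N)\rceil$ satisfies $\ell<m'\le m/N<m$.

Cut time into blocks of length $m'$, and let $\xi_t$ be the $t$th odd block. The sequence $\xi$ is stationary and $\gamma_1(\xi)\le\bar\gamma_d$. For given $g$ and $k$, let $Y_t$ be $4\lambda$ times the part of $S_k(g)$ that comes from $\xi_t$. This part is a sum over an initial segment of the block, possibly empty. Hence
$$\|Y_t\|_2^2\le16\lambda^2\varsigma^2m'\le\frac{16x}{K_*N}\le\frac{480}{K_*}.\tag{21}$$

**Step 2: improving the hypothesis on one block.** Apply the claim for $m'$ at the parameters $2^{i+3}\lambda$, $i\ge0$. This gives functions $R_i\ge0$ of one block, not depending on $g$ or $k$, with
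$$\mathbb E\,e^{2^{i+1}Y_t-R_i(\xi_t)}\le2,\qquad\|R_i\|_2\le2^{d(i+3)}x/N.$$
For constants $i_0$ and $L$ chosen below, put $R_i'=(R_i-L)_+$ if $i\le i_0$, and $R_i'=R_i$ otherwise. Let
$$V:=\sum_{i\ge0}2^{-(i-1)(d+1)}R_i'.$$
Then $\|V\|_2\le2^{4d+2}x/N$. Using $\mathbb E(R_i-L)_+\le\|R_i\|_2^2/L$ and $x/N\le30$,
$$\mathbb EV\le2^{4d+1}\,\frac xN\Big(2^{-i_0}+\frac{30}L\sum_{i\le i_0}2^{d(i+3)-i}\Big).$$
Choose $i_0$ and then $L$, depending only on $d$, so that $\mathbb EV\le x/(8N)$.

For $K_*$ large we also have
$$\mathbb E\,e^{2^iY_t-R_i'(\xi_t)}\le2\qquad\text{for all }i\ge0.\tag{22}$$
For $i>i_0$ this follows from Jensen's inequality. For $i\le i_0$ it follows from (21) and (20) with $M=2e^L$.

**Step 3: combining the blocks.** Define
$$h_t:=\frac12+\sum_{i\ge0}2^{-i-3}e^{2^iY_t-R_i'(\xi_t)}.$$
This is a function of $\xi_t$, and $\mathbb Eh_t\le1$ by (22). For every $p\ge1$,
$$Y_t\le p^{-1}\log h_t+p^dV(\xi_t)+3.\tag{23}$$
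If $Y_t\le0$, this follows from $h_t\ge1/2$. Otherwise choose $i\ge0$ with $2^{i-1}<p\le2^i$. Then
$$pY_t\le2^iY_t\le\log h_t+R_i'+(i+3)\log2.$$
Here $R_i'\le p^{d+1}V$ and $(i+3)\log2\le3p$, which gives (23).

Apply Proposition A.1 to $\xi$ and $V$. The resulting exponents do not depend on $g$ or $k$. Put $W=\sum_{t\le N}p_t^dV(\xi_t)$. By (7), $\|W\|_2\le x/4+x/4=x/2$. By (23) and (8),
$$\mathbb E\exp\Big(\sum_{t\le N}Y_t-W\Big)\le e^{15N}.$$

The even blocks give a variable $W'$ with the same properties. The first $2N$ blocks cover $[1,m]$. Let $\overline W$ be the conditional expectation of $(W+W')/2$ given $X_1,\dots,X_m$. By Cauchy–Schwarz and the conditional Jensen inequality,
$$\|\overline W\|_2\le x/2,\qquad\mathbb E\,e^{2\lambda S_k(g)-\overline W}\le e^{15N}.$$

**Step 4: closing the induction.** If $x>30N_*$, then $15N\le x$. By Jensen's inequality, $R=(\overline W+x)/2$ satisfies the claim.

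If $x\le30N_*$, then $N=N_*$ and $\|\lambda S_k(g)\|_2^2\le x/K_*\le30N_*/K_*$. By (20) with $M=e^{15N_*}$, the choice $R=\overline W$ satisfies the claim once $K_*$ is large.

Every requirement on $K_*$ depends only on $d$. This completes the induction. ∎
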